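\documentclass[oneside,english]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[Sharp quantitative ergodic theorems]{Sharp quantitative ergodic theorems: logarithmic annular decay and periodic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Liu proved the jump inequality for ball averages when an annulus of relative width $t$ has relative measure $O(t^\epsilon)$. We show that the rate $O(1/\log(1/t))$ is sufficient and that no slower rate is. For each slower rate we find the inequality that replaces it, and we determine the exact rate needed for the $q$-variational inequality. We then treat periodic metrics on a group of polynomial growth. They need not have power annular decay, which answers a question of Hong and Liu. Nevertheless, if the group acts properly and cocompactly by isometries on a Euclidean space, all of them satisfy the jump inequality. On every other group the number of jumps can grow arbitrarily fast.
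\end{abstract}
\maketitle

\section{Introduction}\label{S1}

\subsection{Background and main results}
Calder\'on \cite{Cal53} extended Birkhoff's theorem to averages over increasing subsets of a group that are doubling and asymptotically invariant. On a group of polynomial growth the natural candidates are balls. Tessera \cite{Tes} proved the asymptotic invariance of word balls with a power rate, by an argument that also appears in \cite{CM}. Breuillard \cite{Bre} proved it, without a rate, for all periodic metrics.

Quantitative forms of the pointwise ergodic theorem were developed by Bourgain \cite{Bou} and in \cite{JKRW,JRW,JSW}. For a family $a=\{a_r:r\in\mathcal I\}$ of complex numbers, put
\begin{align*}
\N_\lambda(a)&=\sup\{N:\exists\, s_1<t_1\le s_2<\dots\le s_N<t_N\text{ with }|a_{t_i}-a_{s_i}|>\lambda\text{ for all }i\},\\
V_q(a)&=\sup_{t_0<\dots<t_N}\Big(\sum_i|a_{t_i}-a_{t_{i-1}}|^q\Big)^{1/q}.
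\end{align*}
The \emph{jump inequality} asserts that $\lambda\sqrt{\N_\lambda}$, applied to the averages of a function, is of weak type $(1,1)$ and of strong type $(p,p)$, $1<p<\infty$, uniformly in $\lambda>0$. Requiring $t_i=s_{i+1}$, as in \cite{HL}, gives a count between $\N_{2\lambda}$ and $\N_\lambda$, and hence an equivalent inequality.

Zorin-Kranich \cite{ZK} obtained the jump inequality, together with sparse bounds, on Ahlfors regular spaces whose balls have small boundaries. Hong and Liu \cite{HL}, whose work is the closest to ours, proved it on spaces that need only be measure doubling at large scales, and deduced it for word metrics on groups of polynomial growth. Both papers assume that the measure of a thin annulus decays like a power of its width. We determine how much decay is needed, and on which groups the inequality holds for every periodic metric.

Let $(Y,m)$ be a measure space with a metric $d$ that is measurable on $Y\times Y$, and let $r_0>0$. We assume that the closed balls $B(x,r)$, $r\ge r_0$, have finite positive measure. We write $\av fF=m(F)^{-1}\int_Ff\,dm$ and
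\[
A'_rf(x)=\av f{B(x,r)},\qquad \mathbf A'=\{A'_r:r\ge r_0\}.
\]
A \emph{modulus} is an increasing homeomorphism $\omega$ of $[0,1]$ such that $\omega(t)/t$ is non-increasing. The space has the \emph{$(\omega,r_0)$-annular decay property} if, for some $K$,
\begin{equation}\label{AD}
m(B(x,r+s))-m(B(x,r))\le K\omega(s/r)\,m(B(x,r)),\qquad x\in Y,\ r_0\le s\le r.
\end{equation}
The restriction $s\ge r_0$ allows spheres of positive measure. We attach to $\omega$ the functions
\[
W(u)=\max\{\omega(t)\log(e/t):\omega(t)\ge\min(1,1/u)\},\qquad \Phi(u)=u^2W(u).
\]
Here $W\ge1$ is continuous and non-decreasing, so $\Phi$ is a homeomorphism of $[0,\infty)$.

\begin{thm}\label{T1}
Assume that $(Y,d,m)$ satisfies \eqref{AD}.
\begin{enumerate}
\item[(i)] The operator $f\mapsto\lambda\Phi^{-1}(\N_\lambda(\mathbf A'f))$ is of weak type $(1,1)$ and of strong type $(p,p)$, $1<p<\infty$, uniformly in $\lambda>0$. In particular, the jump inequality holds if
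\begin{equation}\label{log}
\sup_{0<t\le1}\omega(t)\log(e/t)<\infty.
\end{equation}
\item[(ii)] Let $2<q<\infty$. Then $V_q(\mathbf A')$ is of weak type $(1,1)$ and of strong type $(p,p)$, $1<p<\infty$, if
\begin{equation}\label{dini}
\int_0^1\omega(t)^{q-1}\frac{dt}t<\infty.
\end{equation}
\item[(iii)] If $\|f\|_\infty\le1$ and $1\le p<\infty$, then for all $\lambda>0$ and $n\ge0$,
\[
m(\{\N_\lambda(\mathbf A'f)>n\})\le C_p\,\lambda^{-p}e^{-n/\Phi(C/\lambda)}\|f\|_p^p.
\]
\end{enumerate}
\end{thm}

The case $\omega(t)=t^\epsilon$ of (i) contains \cite[Theorem 1.1]{HL}, without the geometric doubling hypothesis made there. Condition \eqref{log} is weaker than the Dini condition $\int_0^1\omega(t)\,dt/t<\infty$. For $\omega(t)=(\log(e/t))^{-\beta}$ with $0<\beta\le1$, we have $\Phi(u)=u^{1+1/\beta}$ for $u\ge1$. Then (i) bounds $\lambda\N_\lambda^{\beta/(1+\beta)}$, and (ii) applies when $q>1+1/\beta$.

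As conditions on $\omega$, both \eqref{log} and \eqref{dini} are necessary.

\begin{thm}\label{T2}
For every modulus $\omega$ there is a translation invariant metric on $\Z$ that satisfies \eqref{AD} for the counting measure, with $r_0=1$, and has the following properties.
\begin{enumerate}
\item[(i)] If \eqref{log} fails, then there is no $p\in[1,\infty)$ for which $\lambda\sqrt{\N_\lambda(\mathbf A')}$ is of weak type $(p,p)$ uniformly in $\lambda$. In fact $f(k)=(-1)^k$ then satisfies $\N_\lambda(\mathbf A'f)\ge\Phi(c/\lambda)$ along a sequence $\lambda\to0$, and for all small $\lambda$ if $\omega(t)\log(e/t)$ is non-increasing.
\item[(ii)] If \eqref{dini} fails, then there is no $p\in[1,\infty)$ for which $V_q(\mathbf A')$ is of weak type $(p,p)$.
\end{enumerate}
\end{thm}

We turn to group actions. Throughout, $G$ is a non-compact, second countable, compactly generated locally compact group of polynomial growth, and $m$ is a Haar measure. A Borel pseudometric $\rho$ on $G$ is a \emph{periodic metric} \cite[Section 4]{Bre} if it is invariant under left translation by a closed cocompact subgroup $H$, locally bounded, proper and asymptotically geodesic. The last condition means that for each $\varepsilon>0$ there is $s$ such that any $x,y$ are joined by a chain with steps at most $s$ and total length at most $(1+\varepsilon)\rho(x,y)$.

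Put $B_r=\{g:\rho(e,g)\le r\}$ and $v(r)=m(B_r)$, and fix $r_0\ge1$ with $v(r_0)>0$. By an \emph{action} we mean a measurable, measure-preserving action on a $\sigma$-finite space $(X,\mu)$. We write
\[
A_rf(x)=\frac1{v(r)}\int_{B_r}f(g^{-1}x)\,dm(g),\qquad\mathbf A=\{A_r:r\ge r_0\}.
\]
At the end of \cite[Section 7]{HL} it is conjectured that every left-invariant periodic metric has power annular decay, with the aim of obtaining quantitative ergodic theorems for all periodic metrics. The conjecture fails on every $G$, even when $s$ is restricted as in \eqref{AD}; see Proposition \ref{question}. A quantitative theorem holds all the same.

\begin{thm}\label{T3}
For every periodic metric on $G$ there are a modulus $\omega$ and a constant $K$ such that all $r\ge r_0$ satisfy
\begin{equation}\label{ADv}
v(r+s)-v(r-s)\le K\omega(s/r)\,v(r),\qquad1\le s\le r.
\end{equation}
For any such $\omega$ and any action, assertions {\rm(i)--(iii)} of Theorem \ref{T1} hold for $\mathbf A$ on $(X,\mu)$.
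\end{thm}

In particular, the exponential estimate \cite[Theorem 1.3]{HL} for finitely generated groups extends to non-discrete groups and to all periodic metrics. Such an extension is left open in \cite[Section 8]{HL}.

It remains to decide when one can always take $\Phi(u)=u^2$. We say that $G$ is of \emph{Euclidean type} if it has a continuous, proper, cocompact isometric action on some $\R^D$. By the classical theory of crystallographic groups, a finitely generated group is of Euclidean type exactly when it is virtually abelian.

\begin{thm}\label{T4}
The jump inequality holds for all periodic metrics on $G$ and all actions if and only if $G$ is of Euclidean type. More precisely:
\begin{enumerate}
\item[(i)] If $G$ is of Euclidean type, then for every periodic metric and every action the conclusions of Theorem \ref{T1} hold for $\mathbf A$, with $\Phi(u)=u^2$ and for all $q>2$.
\item[(ii)] Otherwise there are an action on a probability space, a bounded function $f$ and a set $X_0$ of positive measure with the following property. For every non-decreasing $\Psi:(0,\infty)\to(0,\infty)$ there is a left-invariant periodic metric such that $\N_\lambda(\mathbf Af)\ge\Psi(1/\lambda)$ on $X_0$ for all small $\lambda$.
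\end{enumerate}
\end{thm}

\subsection{Methods and more results}
We prove Theorem \ref{T1} for more general sets than balls. This is what allows us to treat metrics that are not left-invariant, and to omit some radii. Suppose that
\begin{equation}\label{doub}
m(B(x,2r))\le K\,m(B(x,r)),\qquad x\in Y,\ r\ge r_0.
\end{equation}
Let $\partial_sF$ be the set of $y$ such that $B(y,s)$ meets both $F$ and $Y\setminus F$. Let $\mathcal I\subset[r_0,\infty)$ be countable. A family of measurable sets $F_r(x)\subset B(x,r)$, $r\in\mathcal I$, is \emph{regular} if it increases with $r$, the averages $\av f{F_r(x)}$ are measurable in $x$, and
\begin{equation}\label{reg}
m(B(x,r))\le K\,m(F_r(x)),\qquad m(\partial_sF_r(x))\le K\omega(s/r)\,m(F_r(x))\quad(r_0\le s\le r).
\end{equation}
Outer measure is used for $\partial_sF$ if necessary.

\begin{thm}\label{T5}
Under \eqref{doub}, assertions {\rm(i)--(iii)} of Theorem \ref{T1} hold for the averages $\mathbf Ff(x)=\{\av f{F_r(x)}:r\in\mathcal I\}$ over any regular family. The constants in {\rm(i)} and {\rm(iii)} depend only on $K$ and $p$.
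\end{thm}

As in \cite{JKRW,JRW,HL}, we compare the averages with a dyadic martingale. In those papers the difference is controlled by a square function and a short $2$-variation. The latter can be unbounded under \eqref{log}, as the example behind Theorem \ref{T2} shows. We instead fix $\lambda$, count only the increments larger than $\lambda$, and dualize. This leads to Lemma \ref{key}, an $L^2$ bound for sums of bounded functions that become locally constant after a number of generations. This number is controlled only in weak $L^1$, which is why \eqref{log} suffices in place of the Dini condition.

For Theorem \ref{T4}(i) we prove a corrected form of the conjecture of \cite{HL}.

\begin{thm}\label{T6}
Let $\rho$ be a periodic metric on a group of Euclidean type. There are a constant $K$ and a set $E$ of positive integers with $\sum_{r\in E}1/r<\infty$ such that \eqref{ADv} holds with $\omega(t)=t^{1/2}$ for all integers $r\ge r_0$ outside $E$.
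\end{thm}

The reason is that, by the Brunn--Minkowski inequality, $v^{1/D}$ is almost superadditive. Since it also grows linearly, few annuli can be heavy. On the remaining groups, heavy spheres can be created as often as we like, by shortcuts in a distorted direction.

The paper is organized as follows. Section \ref{S2} contains the dyadic cubes and two $L^2$ lemmas. Theorems \ref{T5} and \ref{T1} are proved in Sections \ref{S3} and \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}. Groups of Euclidean type are treated in Section \ref{S6}, and the counterexamples are in Section \ref{S7}.

The letters $C,c$ denote positive constants whose values may change, and $\approx$ denotes comparability up to such constants. In Sections \ref{S2}--\ref{S4} they depend only on $K$ and on their subscripts. Afterwards they may also depend on the group and the metric.

\section{Preliminaries and some technical lemmas}\label{S2}

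In Sections \ref{S2}--\ref{S4} we assume \eqref{doub}. We set $\delta=16$ and rescale $d$ so that $r_0=\delta^{-1}$. We shall use that $\omega(t)\ge t$, that $\omega(at)\le a\omega(t)$ for $1\le a\le1/t$, and that
\begin{equation}\label{Phi}
a\Phi(u)\le\Phi(\sqrt a\,u)\quad(a\ge1),\qquad\Phi(u)+\Phi(u')\le\Phi(u+u').
\end{equation}

We need Christ's cubes \cite{Chr} only at large scales, where they are easy to build. For $n\ge0$ let $Z_n$ be a maximal set with mutual distances at least $\delta^n$. By \eqref{doub}, it has finitely many points in each ball. Enumerate each $Z_n$. Map each point of $Y$ to its first nearest point in $Z_0$, and each point of $Z_{n-1}$ to its first nearest point in $Z_n$. Let $\D_n$ consist of the fibres of the composed map $Y\to Z_n$. These are nested measurable partitions, and the fibre $Q$ over $z$ satisfies
\[
B(z,\delta^n/4)\subset Q\subset B(z,2\delta^n),
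\]
because $\sum_{k=0}^n\delta^k<2\delta^n$ and $\delta^n/4+2\delta^{n-1}<\delta^n/2$. A cube carries its generation $n(Q)$, and the notation $Q\subset Q'$ includes the condition $n(Q)\le n(Q')$.

Cubes $P,Q\in\D_n$ are \emph{neighbours}, written $P\sim Q$, if their distance is at most $\delta^n$. Parents of neighbours are neighbours. By \eqref{doub}, a cube has at most $C$ neighbours, and its measure is comparable to theirs and to that of its parent.

Let $\E_n$ be the conditional expectation with respect to $\D_n$, and let $\E_n$ be the identity for $n<0$. The operators $\mathbb D_n=\E_n-\E_{n+1}$ are mutually orthogonal projections on $L^2$. For an interval of integers $I=[k,l)$ put $\E_I=\E_k-\E_l$. Then $\E_I\E_J=\E_{I\cap J}$ and $\|\E_I\phi\|_\infty\le2\|\phi\|_\infty$.

The first lemma is a standard consequence of the smallness of the boundaries of cubes.

\begin{lemma}\label{nb}
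For $g\in L^2$ we have $\sum_Q\sum_{P\sim Q}|\av gP-\av gQ|^2m(Q)\le C\|g\|_2^2$.
\end{lemma}

\begin{proof}
For a cube $S$ and $0\le j\le n(S)$, let $S^{(j)}$ be the union of the cubes $Q\subset S$ of generation $n(S)-j$ that have a neighbour outside $S$. These sets decrease with $j$. If $Q\in\D_n$ and $n\ge2$, the cube of $\D_{n-2}$ containing the centre of $Q$ has all its neighbours inside $Q$, since $9\delta^{n-2}\le\delta^n/4$. Hence $m(S^{(j+2)})\le(1-c)m(S^{(j)})$, and so $m(S^{(j)})\le C\theta^jm(S)$ with $\theta<1$.

For $Q\in\D_n$ let $Q_j\in\D_{n+j}$ be its ancestor. Let $e_j(Q)$ be the value of $|\mathbb D_{n+j}g|$ on $Q_j$ if $Q\subset Q_j^{(j)}$, and $0$ otherwise. Then
\[
\sum_Qe_j(Q)^2m(Q)\le C\theta^j\|g\|_2^2.
\]
For $P\sim Q$, telescoping up to the first common ancestor gives
\[
|\av gP-\av gQ|\le\sum_{j\ge0}(e_j(P)+e_j(Q)).
\]
This also holds if there is no common ancestor. Indeed, in that case $m(P_j)\approx m(Q_j)\ge c\theta^{-j}m(Q)\to\infty$, so the averages of $g$ over $P_j$ and $Q_j$ tend to $0$. Minkowski's inequality completes the proof.
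\end{proof}

Let $\phi$ be supported in $P\in\D_n$. For $0\le j\le n$, let $\Gamma_j(P,\phi)$ be the union of the cubes of $\D_{n-j}$ on which $\phi$ is not constant. For $j>n$ let it be empty. These subsets of $P$ decrease with $j$, and $\E_{[k,n-j)}\phi$ vanishes outside $\Gamma_j(P,\phi)$.

\begin{lemma}\label{key}
Let $\mathcal P$ be a finite family of cubes. For $P\in\mathcal P$ let $a_P\ge1$, and let $\phi_P$ be supported in $P$, with $|\phi_P|\le1$ and
\[
m(\Gamma_j(P,\phi_P))\le\frac{a_P}{j+1}\,m(P),\qquad j\ge0.
\]
Then
\[
\Big\|\sum_P(\phi_P-\E_{n(P)}\phi_P)\Big\|_2^2\le C\sum_Pa_Pm(P).
\]
\end{lemma}

\begin{proof}
We may assume that each $a_P$ is a power of $2$. Put
\[
\mathcal P_s=\{P:a_P=2^s\},\qquad\alpha_s=2^s\sum_{P\in\mathcal P_s}m(P),\qquad\alpha=\sum_s\alpha_s,
\]
and abbreviate $\Gamma_j(P)=\Gamma_j(P,\phi_P)$. With $n=n(P)$, write
\begin{equation}\label{split}
\phi_P-\E_n\phi_P=\E_{[n-a_P,n)}\phi_P+\sum_{u\ge0}\E_{[n-2^{u+1}a_P,\,n-2^ua_P)}\phi_P.
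\end{equation}
Call the first term $\xi_P$. If $n(P')\le n(P)$, then $\xi_P$ and $\xi_{P'}$ are orthogonal unless $P'\subset P$ and $n(P')>n(P)-a_P$. The measures of these cubes $P'$ add up to at most $a_Pm(P)$. Thus $\|\sum_P\xi_P\|_2^2\le8\alpha$.

Now fix $u\ge0$ and let $\psi_P$ be the corresponding term of \eqref{split}. Put $L_s=2^{s+u}$ and $G_s=\sum_{P\in\mathcal P_s}\psi_P$. For $P\in\mathcal P_s$, the function $\psi_P$ is bounded by $2$ and supported in $\Gamma_{L_s}(P)$, a set of measure at most $2^{-u}m(P)$.

\smallskip\noindent\textbf{Diagonal terms.} Let $P,P'\in\mathcal P_s$ and $j=n(P)-n(P')\ge0$. If $\langle\psi_P,\psi_{P'}\rangle\ne0$, then $j<L_s$ and $P'$ meets $\Gamma_{L_s}(P)$, so $P'\subset\Gamma_j(P)$. Also $|\langle\psi_P,\psi_{P'}\rangle|\le4\cdot2^{-u}m(P')$. Therefore
\begin{equation}\label{diag}
\|G_s\|_2^2\le8\cdot2^{-u}\sum_{P\in\mathcal P_s}\sum_{0\le j<L_s}\min\Big(1,\frac{2^s}{j+1}\Big)m(P)\le8(u+1)2^{-u}\alpha_s.
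\end{equation}

\smallskip\noindent\textbf{Off-diagonal terms.} Let $s<t$ and $P\in\mathcal P_t\cap\D_n$. We may assume $n\ge L_t$, since otherwise $\psi_P=0$. With $I=[n-2L_t,n-L_t)$ we have $\langle\psi_P,G_s\rangle=\langle\psi_P,\E_IG_s\rangle$ and
\[
\E_IG_s=\sum_k\E_{I\cap[k-2L_s,k-L_s)}\Big(\sum_{P'\in\mathcal P_s\cap\D_k}\phi_{P'}\Big).
\]
At most $2L_t$ terms are non-zero, and each is bounded by $2$. Let $S\in\D_{n-L_t}$. Multiplication by $\one_S$ commutes with the projections in this sum, so terms with $|k-k'|\ge L_s$ are orthogonal in $L^2(S)$. Hence $\int_S|\E_IG_s|^2\le16L_sL_t\,m(S)$. Since $\Gamma_{L_t}(P)$ is a union of such cubes $S$,
\[
|\langle\psi_P,G_s\rangle|\le8(L_sL_t)^{1/2}m(\Gamma_{L_t}(P))\le8\cdot2^{(s+t)/2}m(P).
\]
Summing over $P\in\mathcal P_t$ gives
\begin{equation}\label{off}
|\langle G_t,G_s\rangle|\le8\cdot2^{-(t-s)/2}\alpha_t.
\end{equation}

We use \eqref{diag} and the Cauchy--Schwarz inequality when $|s-t|\le u$, and \eqref{off} otherwise. This yields
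\[
\Big\|\sum_sG_s\Big\|_2^2\le C\big((u+1)^22^{-u}+2^{-u/2}\big)\alpha.
\]
The square roots of these bounds are summable in $u$, and the lemma follows from \eqref{split}.
\end{proof}

\section{Carleson type estimates}\label{S3}

Fix a regular family and $f\in L^p$, $1\le p<\infty$. By monotone convergence, it suffices to prove Theorem \ref{T5} for finite $\mathcal I$, with constants independent of $\mathcal I$. Choose $n_*$ with $\mathcal I\subset[\delta^{-1},\delta^{n_*})$. In this section and the next, all cubes have generation at most $n_*$. Put
\[
M(Q)=\max\{\av{|f|}P:P\sim Q'\text{ for some }Q'\supset Q\}.
\]

\begin{prop}\label{carl}
For every $\lambda>0$ there are numbers $a_\lambda(Q)\ge0$ such that
\begin{enumerate}
\item[(a)] $\N_\lambda(\mathbf Ff)\le\sum_Qa_\lambda(Q)\one_Q$;
\item[(b)] $a_\lambda(Q)=0$ if $M(Q)\le c\lambda$;
\item[(c)] for every cube $Q_0$ and every $\gamma>0$,
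\[
\sum_{Q\subset Q_0,\ M(Q)\le\gamma}a_\lambda(Q)m(Q)\le\Phi(C\gamma/\lambda)\,m(Q_0).
\]
\end{enumerate}
\end{prop}

Call a measurable subset $R$ of a cube $P$ \emph{admissible} if
\[
m(\Gamma_j(P,\one_R))\le K_1\omega(\delta^{-j})m(P),\qquad j\ge0.
\]
We choose $K_1\ge1$ as follows. Let $x\in Q\in\D_n$, $P\sim Q$ and $r\in\mathcal I_n:=\mathcal I\cap[\delta^{n-1},\delta^n)$. The set $F_r=F_r(x)$ is covered by the neighbours of $Q$, and $m(F_r)\approx m(Q)$. A cube of $\D_{n-j}$ meeting both $F_r$ and its complement lies in $\partial_{4\delta^{n-j}}F_r$. For $2\le j\le n$, \eqref{reg} bounds the measure of this set by $C\omega(\delta^{-j})m(P)$. For $j\le1$ we have $\omega(\delta^{-j})\ge1/16$. Thus, for a suitable $K_1=K_1(K)$, the sets $F_t\cap P$ and $(F_t\setminus F_s)\cap P$ with $s,t\in\mathcal I_n$ are all admissible.

For $\eta>0$, to be chosen shortly, define
\[
U(P)=\sup\sum_i\Big(\frac1{m(P)}\Big|\int_{R_i}(f-\av fP)\,dm\Big|-\eta\Big).
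\]
The supremum is over all finite, possibly empty, families of disjoint admissible subsets of $P$. This quantity is an analogue of the truncated variation of a path \cite{Loc}. Note that $0\le U(P)\le2\av{|f|}P$. We also put
\[
\Delta(Q)=\max_{P\sim Q}|\av fP-\av fQ|,\qquad\beta(Q)=\Delta(Q)+\sum_{P\sim Q}U(P).
\]

\begin{proof}[Proof of Proposition \ref{carl}(a) and (b)]
Fix $x$. For $r\in\mathcal I_n$ and $x\in Q\in\D_n$, put $e_r=\av f{F_r}-\av fQ$. For $s<t$ in $\mathcal I_n$,
\[
e_t-e_s=\frac1{m(F_t)}\int_{F_t\setminus F_s}(f-\av fQ)\,dm-\frac{m(F_t\setminus F_s)}{m(F_t)}\,e_s.
\]
Splitting the integrals over the neighbours of $Q$, we find $C_1=C_1(K)$ such that
\[
|e_r|\le C_1(\eta+\beta(Q)),\qquad\sum_{i=1}^N|e_{t_i}-e_{s_i}|\le C_1(N\eta+\beta(Q))
\]
whenever $r$ and $s_1<t_1\le\dots\le s_N<t_N$ lie in $\mathcal I_n$.

Take $\eta=\lambda/(8C_1)$, and consider a sequence of jumps of $e$ larger than $\lambda/2$. At most $\beta(Q)/(3\eta)$ of them have both endpoints in $\mathcal I_n$. A jump with endpoints in different blocks has an endpoint where $|e_r|>\lambda/4$, and the corresponding cube satisfies $\beta(Q)>\eta$. Each block contains endpoints of at most two such jumps. Hence
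\begin{equation}\label{err}
\N_{\lambda/2}(e)\le3\sum_{Q\ni x}\frac{\beta(Q)}\eta\one_{\{\beta(Q)>\eta\}}.
\end{equation}

For the martingale we use the usual greedy stopping times \cite{PX,Bou}. Let $\mathcal S$ be the smallest family that contains $\D_{n_*}$ and, with each $S$, the maximal cubes $Q\subset S$ satisfying $|\av fQ-\av fS|>\lambda/4$. Let $S_0\supset\dots\supset S_k$ be its members containing $x$. Between consecutive stopping cubes the martingale oscillates by at most $\lambda/2$, so
\[
\N_{\lambda/2}(\E_nf(x):0\le n\le n_*)\le k.
\]
Of any two consecutive $S_i$, at least one satisfies $|\av f{S_i}|>\lambda/8$. Since $\N_\lambda(a+a')\le\N_{\lambda/2}(a)+\N_{\lambda/2}(a')$, assertion (a) holds with
\[
a_\lambda(Q)=3\frac{\beta(Q)}\eta\one_{\{\beta(Q)>\eta\}}+2\cdot\one_{\{Q\in\mathcal S,\ |\av fQ|>\lambda/8\}}.
\]
Assertion (b) follows from $\beta(Q)+|\av fQ|\le CM(Q)$.
\end{proof}

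\begin{proof}[Proof of Proposition \ref{carl}(c)]
Let $\mathcal Q=\{Q\subset Q_0:M(Q)\le\gamma\}$, and let $\mathcal P$ be the finite family of all neighbours of its members. We may assume that $\gamma>c\lambda$, by (b), and that $M(Q_0)\le\gamma$, since otherwise $\mathcal Q$ is empty. Observe that
\begin{equation}\label{three}
a_\lambda(Q)\le C\lambda^{-2}\Delta(Q)^2+2\cdot\one_{\{Q\in\mathcal S\}}+C\lambda^{-1}\sum_{P\sim Q}U(P).
\end{equation}

We make a Calder\'on--Zygmund decomposition. Among the subcubes $S$ of neighbours of $Q_0$ that satisfy $\av{|f|}S>\gamma$ or $n(S)=0$, let $\mathcal B$ consist of the maximal ones. They partition $\bigcup_{P\sim Q_0}P$. Each $S\in\mathcal B$ is a neighbour of $Q_0$ or has a parent on which the average of $|f|$ is at most $\gamma$. Thus $\av{|f|}S\le C\gamma$. Put
\[
g=\sum_{S\in\mathcal B}\av fS\one_S,\qquad b_S=(f-\av fS)\one_S\quad(S\in\mathcal B).
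\]
Then $|g|\le C\gamma$, $\|g\|_2^2\le C\gamma^2m(Q_0)$ and $\|b_S\|_1\le C\gamma m(S)$. If $P\in\mathcal P$, the averages of $|f|$ over $P$ and its ancestors are at most $\gamma$. So $P$ is a union of cubes $S\subset P$ from $\mathcal B$, and $\av fP=\av gP$.

By Lemma \ref{nb}, the first term of \eqref{three} contributes at most $C(\gamma/\lambda)^2m(Q_0)$. For the second term, the maximal members of $\mathcal S\cap\mathcal Q$ have total measure at most $m(Q_0)$. Every other member $S$ has its stopping parent $S'$ in $\mathcal Q$, so $|\av gS-\av g{S'}|>\lambda/4$. Increments of a martingale between successive stopping times are orthogonal, whence
\[
\sum_S|\av gS-\av g{S'}|^2m(S)\le\|g\|_2^2.
\]
Thus the second term also contributes at most $C(\gamma/\lambda)^2m(Q_0)$.

By \eqref{Phi}, it remains to prove
\begin{equation}\label{Uest}
\sum_{P\in\mathcal P}U(P)m(P)\le C\lambda\Phi(u)\,m(Q_0),\qquad u=C_2\gamma/\lambda\ge1,
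\end{equation}
for a large constant $C_2$. Let $J\ge1$ be the least integer with $\omega(\delta^{-J})<1/u$. The definition of $W$ gives
\begin{equation}\label{J}
\omega(\delta^{-j})\le\frac{W(u)}{j+1}\quad(0\le j<J),\qquad J\le uW(u),
\end{equation}
where the second inequality follows from the first with $j=J-1$.

On $P\in\mathcal P\cap\D_n$, write $f-\av fP=(\E_{n-J}g-\av gP)+h'_P+h''_P$, where
\[
h'_P=g-\E_{n-J}g+\sum_{S\subset P,\ n(S)\le n-J}b_S,\qquad h''_P=\sum_{S\subset P,\ n(S)>n-J}b_S.
\]
For each $P$ choose disjoint admissible sets $R_{P,1},\dots,R_{P,N_P}$, and put $\Sigma=\sum_PN_Pm(P)$. We estimate the three parts in turn.

If $n<J$, then $h'_P=0$. Otherwise, on each cube of $\D_{n-J}$ in $P$, the function $h'_P$ has mean zero and $|h'_P|$ has mean at most $C\gamma$. For admissible $R$ and large $C_2$ it follows that
\[
\Big|\int_Rh'_P\Big|\le C\gamma\,m(\Gamma_J(P,\one_R))\le\frac{CK_1\gamma}u\,m(P)\le\frac\eta2\,m(P).
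\]

Each $b_S$ occurs in $h''_P$ for at most $J$ cubes $P$. Therefore
\[
\sum_P\sum_i\Big|\int_{R_{P,i}}h''_P\Big|\le J\sum_S\|b_S\|_1\le CJ\gamma\,m(Q_0).
\]

Finally, for suitable unimodular $\varepsilon_{P,i}$ and $\phi_P=\E_{n-J}\sum_i\varepsilon_{P,i}\one_{R_{P,i}}$,
\[
\sum_i\Big|\int_{R_{P,i}}(\E_{n-J}g-\av gP)\Big|=\int g\,(\phi_P-\E_n\phi_P).
\]
We have $|\phi_P|\le1$. The set $\Gamma_j(P,\phi_P)$ is empty for $j\ge J$, and is contained in $\bigcup_i\Gamma_j(P,\one_{R_{P,i}})$ for $j<J$. By \eqref{J}, Lemma \ref{key} applies to the cubes with $N_P\ge1$, with $a_P=K_1W(u)N_P$. Altogether,
\begin{align*}
\sum_P\sum_i\Big(\Big|\int_{R_{P,i}}(f-\av fP)\Big|-\eta\,m(P)\Big)
&\le C\|g\|_2(W(u)\Sigma)^{1/2}-\frac\eta2\Sigma+CJ\gamma\,m(Q_0)\\
&\le C\eta^{-1}W(u)\|g\|_2^2+CuW(u)\gamma\,m(Q_0).
\end{align*}
The last line is at most $C\lambda\Phi(u)m(Q_0)$. Taking the supremum over the sets $R_{P,i}$ proves \eqref{Uest}.
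\end{proof}

\section{Weak type, strong type and exponential decay estimates}\label{S4}

Put $Mf(x)=\max_{Q\ni x}M(Q)$. The set $\{Mf>\gamma\}$ is covered by the neighbours of the maximal cubes $P$ with $\av{|f|}P>\gamma$. Hence $M$ is of weak type $(1,1)$, and it is bounded on $L^p$ for $1<p\le\infty$. We recall the John--Nirenberg inequality for Carleson sequences.

\begin{lemma}\label{JN}
Let $h=\sum_Qa(Q)\one_Q$, where $a(Q)\ge0$ and $\sum_{Q\subset Q_0}a(Q)m(Q)\le\Lambda m(Q_0)$ for all $Q_0$. Then $m(\{h>2i\Lambda\})\le2^{-i}m(\{h>0\})$ for all integers $i\ge0$.
\end{lemma}

\begin{proof}
For $t\ge0$, the set $\{h>t\}$ is the disjoint union of the maximal cubes $Q_0$ with $\sum_{Q\supset Q_0}a(Q)>t$. On such a cube, $h\le t+\sum_{Q\subset Q_0}a(Q)\one_Q$. Chebyshev's inequality gives $m(\{h>t+2\Lambda\})\le\frac12m(\{h>t\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
(i) For $k\in\Z$ put $Y_k=\{Mf>2^{k-1}\}$ and
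\[
h_{k,\lambda}=\Phi(C2^k/\lambda)^{-1}\sum_{2^{k-1}<M(Q)\le2^k}a_\lambda(Q)\one_Q,\qquad H_k=\one_{Y_k}+h_{k,\lambda},
\]
with $C$ as in Proposition \ref{carl}(c). By Lemma \ref{JN},
\begin{equation}\label{Hk}
H_k=0\text{ off }Y_k,\qquad\|H_k\|_r\le C_r\,m(Y_k)^{1/r}\quad(1\le r<\infty).
\end{equation}
Proposition \ref{carl}(a), (b) and \eqref{Phi} give
\[
\lambda\Phi^{-1}(\N_\lambda(\mathbf Ff))\le CH,\qquad H=\sum_k2^kH_k.
\]
Fix $\gamma>0$ and $r\ge2$, and let $I=\int\min(Mf,\gamma)^r\,dm$. Outside $\{Mf>\gamma\}$, only the indices with $2^{k-1}<\gamma$ contribute to $H$. For these, $m(Y_k)\le2^{-(k-1)r}I$. Hence
\[
\Big\|\sum_{2^{k-1}<\gamma}2^kH_k\Big\|_{2r}\le C_r\gamma^{1/2}I^{1/(2r)}.
\]
Since also $m(\{Mf>\gamma\})\le\gamma^{-r}I$, we conclude that
\begin{equation}\label{distr}
m(\{H>\gamma\})\le C_r\gamma^{-r}\int\min(Mf,\gamma)^r\,dm.
\end{equation}
For $r=2$, the weak type of $M$ bounds the right side by $C\|f\|_1/\gamma$. For $r>p$, integration against $\gamma^{p-1}d\gamma$ gives $\|H\|_p\le C_p\|Mf\|_p$. This proves (i).

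(ii) We have
\[
V_q(\mathbf Ff)^q\le\sum_{l\in\Z}2^{(l+1)q}\N_{2^l}(\mathbf Ff)\le\sum_k2^{kq}\sum_{i:\,2^i>c}2^{(1-i)q}\Phi(C2^i)\,h_{k,2^{k-i}}.
\]
Since $\omega$ is increasing, $W(u)\le1+\int_{\{\omega\ge1/u\}}\omega(t)\,dt/t$. Summing a geometric series under the integral, we obtain
\[
\Lambda:=\sum_{i:\,2^i>c}2^{(1-i)q}\Phi(C2^i)\le C_q\Big(1+\int_0^1\omega(t)^{q-1}\frac{dt}t\Big)<\infty.
\]
Thus $V_q(\mathbf Ff)^q\le\Lambda\sum_k2^{kq}\tilde h_k$, where $\tilde h_k$ is a convex combination of the functions $h_{k,\lambda}$. It follows that $V_q(\mathbf Ff)\le\Lambda^{1/q}\sum_k2^k(\one_{Y_k}+\tilde h_k)$. The functions $\one_{Y_k}+\tilde h_k$ satisfy \eqref{Hk}, which is all that the proof of \eqref{distr} used.

(iii) Here $M(Q)\le1$ for all $Q$. Apply Lemma \ref{JN} to $a_\lambda$, with $\Lambda=\Phi(C/\lambda)$. By Proposition \ref{carl}(a) and (b),
\[
m(\{\N_\lambda(\mathbf Ff)>n\})\le2e^{-n/(3\Lambda)}m(\{Mf>c\lambda\}).
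\]
The assertion follows from \eqref{Phi} and the bounds for $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Taking $s=r$ in \eqref{AD} gives \eqref{doub} with constant $K+1$. Next,
\[
\partial_sB(x,r)\subset B(x,r+s)\setminus B(x,r-s).
\]
For $r_0\le s\le r/3$, apply \eqref{AD} with radius $r-s$ and width $2s$. For $s>r/3$, use doubling and $\omega(s/r)\ge1/3$. In both cases \eqref{reg} holds with constant $3(K+1)$. Since $A'_rf(x)$ is right continuous in $r$, it suffices to consider rational radii, and Theorem \ref{T5} applies.
\end{proof}

\section{Transference principle}\label{S5}

Let $V$ be a compact symmetric generating neighbourhood of $e$ in $G$, and let $d$ be the left-invariant word metric. The group $G$ is unimodular \cite{Gui}. Breuillard's volume theorem \cite[Corollary 1.6]{Bre} states that there is an integer $D\ge1$ such that, for every periodic metric $\rho$, including $d$,
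\begin{equation}\label{vol}
\lim_{r\to\infty}v(r)/r^D\in(0,\infty).
\end{equation}
We also have
\begin{equation}\label{qi}
\rho\le Cd,\qquad d\le C(\rho+1);
\end{equation}
see \cite[Section 4]{Bre}. Indeed, as $H$ is cocompact, local boundedness and properness show that $\rho$ and $d$ are bounded on the same sets of pairs. One applies this to the steps of an almost minimizing chain.

\begin{prop}\label{trans}
Let $\rho$ be a periodic metric, and suppose that \eqref{ADv} holds for all $r$ in a countable set $\mathcal I\subset[r_0,\infty)$. Then, for every action, assertions {\rm(i)--(iii)} of Theorem \ref{T1} hold for $\{A_r:r\in\mathcal I\}$.
\end{prop}

\begin{proof}
By \eqref{vol}, the space $(G,d,m)$ is doubling for radii at least $1$. Choose $L\ge1$ such that $B_r$ lies in the word ball of radius $Lr$ for all $r\ge1$, and put $F_{Lr}(y)=yB_r$. By \eqref{qi},
\[
\partial_s(yB_r)\subset y(B_{r+Cs}\setminus B_{r-Cs}).
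\]
If $1\le s\le r/C$, the second inequality of \eqref{reg} therefore follows from \eqref{ADv}. If $r/C<s\le Lr$, it follows from \eqref{vol}, as does the first inequality. So the family is regular and Theorem \ref{T5} applies.

The rest is Calder\'on's argument \cite{Cal68}, which is also used in \cite[Section 6]{HL}. We may take $\mathcal I$ finite, with $B_r\subset V^k$ for $r\in\mathcal I$. Each of the inequalities on $G$ has the form
\[
\int_G\Theta\big((\av F{yB_r})_{r\in\mathcal I}\big)\,dm(y)\le\int_G|F|^p\,dm
\]
with a Borel function $\Theta\ge0$, where $\|F\|_\infty\le1$ in case (iii). Apply it to $F_x(g)=f(g^{-1}x)\one_{V^{n+k}}(g)$. For $y\in V^n$ we have $\av{F_x}{yB_r}=A_rf(y^{-1}x)$. Integration in $x$ gives
\[
m(V^n)\int_X\Theta\big((A_rf)_{r\in\mathcal I}\big)\,d\mu\le m(V^{n+k})\int_X|f|^p\,d\mu.
\]
Let $n\to\infty$ and use \eqref{vol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
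For $0<t\le1$, let $\omega_0(t)$ be the supremum of $(v(r+s)-v(r-s))/v(r)$ over $r\ge r_0$ and $1\le s\le tr$. By \eqref{vol}, it is bounded and tends to $0$ as $t\to0$. Adding $t$ to its least concave majorant and normalizing, we obtain a modulus that satisfies \eqref{ADv}. Now use Proposition \ref{trans} and right continuity in $r$.
\end{proof}

\section{Annular decay on groups of Euclidean type}\label{S6}

Let $G$ act continuously, properly and cocompactly by isometries on $\R^D$. Let $\rho$ be a periodic metric, invariant under the cocompact subgroup $H$. By the \v Svarc--Milnor lemma \cite[Section 4.C]{CH} and \eqref{qi}, we have $\rho(g,g')+1\approx|g0-g'0|+1$. In particular, $D$ is the exponent in \eqref{vol}. Choose $R$ such that the open $R$-balls about the points of $H0$ cover $\R^D$, and define
\[
\ell(y)=\inf\{\rho(e,h):h\in H,\ |h0-y|<R\},\qquad\Omega_r=\{\ell<r\},\qquad w(r)=|\Omega_r|^{1/D}.
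\]
For $r>0$, the set $\Omega_r$ is open and contains $0$. For $g\in G$ and $h\in H$, the triangle inequality and $H$-invariance give
\begin{equation}\label{ell}
\begin{gathered}
|\ell(y)-\rho(e,g)|\le C(|y-g0|+1),\qquad|\ell(y)-\ell(y')|\le C(|y-y'|+1),\\
\ell(hy)\le\rho(e,h)+\ell(y),\qquad|y|\le C(\ell(y)+1).
\end{gathered}
\end{equation}
In particular, $w(r)\le Cr$ for $r\ge1$.

There is a non-negative $\chi\in C_c(\R^D)$ with $\int_G\chi(g^{-1}y)\,dm(g)=1$ for all $y$: take a bump function that is positive on a large ball, and divide it by its orbit integral. By \eqref{ell}, there is $c_0$ such that $\int_{B_r}\chi(g^{-1}y)\,dm(g)$ equals $1$ on $\Omega_{r-c_0}$ and vanishes off $\Omega_{r+c_0}$. Integrating in $y$, we obtain
\begin{equation}\label{vw}
w(r-c_0)^D\le v(r)\int\chi\le w(r+c_0)^D.
\end{equation}

If $H$ acts by translations, then $\Omega_r+\Omega_s\subset\Omega_{r+s+C}$. The next lemma shows that the error caused by rotations is summable over the scales.

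\begin{lemma}\label{sum}
There is a constant $C_3$ with the following property. For each $a\ge1$ there are numbers $\varepsilon_{n,j}\in(0,1]$, $0\le j\le n$, such that $\sum_{n\ge j}\varepsilon_{n,j}\le C_a(j+1)$ and
\[
\Omega_r+\Omega_s\subset\Omega_{r+(1+C_3\varepsilon_{n,j})s}\qquad(0<r\le a2^n,\ s\ge2^{n-j}).
\]
\end{lemma}

\begin{proof}
Write $hy=h0+k_hy$ with $k_h\in O(D)$, and let $\mathcal K_i=\{k_h:h\in H,\ |h0|\le2^i\}$ for $i\in\Z$. These sets are symmetric, contain the identity, and satisfy $\mathcal K_i\mathcal K_i\subset\mathcal K_{i+1}$. Choose an integer $b\ge0$ such that $|x|+R\le2^{n+b}$ for all $n\ge0$ and $x\in\Omega_{a2^n}$.

Fix $j$. For $l\ge0$, call $n$ \emph{$l$-good} if $n\ge j+l$ and every element of $\mathcal K_{n+b}$ is within $2^{-l}$ of an element of $\mathcal K_{n-j-l}$, in operator norm. We count the other $n$. Let $\mathcal U_i$ be the open $2^{-l-1}$-neighbourhood of $\mathcal K_i$ in $O(D)$, and let $\theta_i$ be its Haar measure. Then $\theta_i$ is non-decreasing and $2^{-C(l+1)}\le\theta_i\le1$.

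Suppose that $n\ge j+l$ and that $k\in\mathcal K_{n+b}$ violates the condition. Then $k\,\mathcal U_{n-j-l-1}$ and $\mathcal U_{n-j-l-1}$ are disjoint subsets of $\mathcal U_{n+b+1}$. Hence
\[
\log_2\theta_{n+b+1}-\log_2\theta_{n-j-l-1}\ge1.
\]
Summing over $n$ and telescoping, we see that at most $C_a(j+l+1)(l+1)$ integers $n\ge0$ are not $l$-good. Let $\varepsilon_{n,j}$ be the least $2^{-l}$ for which $n$ is $l$-good, or $1$ if there is none. Then
\[
\sum_{n\ge j}\varepsilon_{n,j}\le\sum_{l\ge1}2^{1-l}\#\{n\ge0:n\text{ is not $l$-good}\}\le C_a(j+1).
\]

Now let $x\in\Omega_r$ and $y\in\Omega_s$, so that $|y|\le Cs$. If $\varepsilon_{n,j}=1$, the inclusion follows from $\ell(x+y)\le\ell(x)+Cs$. Otherwise $\varepsilon_{n,j}=2^{-l}$ and $n$ is $l$-good. Choose $h\in H$ with $|h0-x|<R$ and $\rho(e,h)<r$. Then choose $h'\in H$ with
\[
|h'0|\le2^{n-j-l},\qquad\|k_h^{-1}-k_{h'}\|\le2^{-l}.
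\]
Since $1\le2^{n-j-l}\le2^{-l}s$, both $|k_h^{-1}y-h'y|$ and $\rho(e,h')$ are at most $C2^{-l}s$. Moreover $h(k_h^{-1}y)=h0+y$. By \eqref{ell},
\[
\ell(x+y)\le\rho(e,h)+\ell(k_h^{-1}y)+C<r+\ell(h'y)+C2^{-l}s\le r+s+C_32^{-l}s.
\]
The constant $C_3$ does not depend on $a$.
\end{proof}

Let $\nu$ be the measure on $[0,\infty)$ with $\nu([0,r))=w(r)$. For $0\le j\le n$, let $\mathcal J_{n,j}$ be the partition of $[2^n,2^{n+1})$ into half-open intervals of length $2^{n-j}$.

\begin{lemma}\label{excess}
There is a constant $C_4$ such that, for every $j\ge0$,
\[
\sum_{n\ge j}2^{-n}\sum_{I\in\mathcal J_{n,j}}(\nu(I)-C_4|I|)_+\le C(j+1).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{sum} with $a=4(1+C_3)$. Fix $n\ge j$ and $s\in[2^{n-j},2^{n-j+1}]$, and put $\tau=1+C_3\varepsilon_{n,j}$. The Brunn--Minkowski inequality gives $w(r+\tau s)\ge w(r)+w(s)$ for $0<r\le a2^n$, and this is trivial for $r=0$. So each of the intervals
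\[
J_i=[i\tau s,(i+1)\tau s),\qquad0\le i<2^{j+1},
\]
has $\nu(J_i)\ge w(s)$. These intervals cover $[0,2^{n+1})$. Each $I\in\mathcal J_{n,j}$ meets at most two of them, and each $J_i$ meets at most $C$ intervals $I$. Since $w(s)\le Cs$, we can fix $C_4$ so that $2w(s)\le C_42^{n-j}$. Then
\[
\sum_{I\in\mathcal J_{n,j}}(\nu(I)-C_4|I|)_+\le C\sum_i(\nu(J_i)-w(s))\le C2^n\big(\tau\,\bar w(2^{j+1}\tau s)-\bar w(s)\big),
\]
where $\bar w(t)=w(t)/t$ is bounded on $[1,\infty)$.

Integrate this against $ds/s$, and put $\gamma_k=\int_{2^k}^{2^{k+1}}\bar w(t)\,dt/t$. We obtain
\[
2^{-n}\sum_{I\in\mathcal J_{n,j}}(\nu(I)-C_4|I|)_+\le C(\gamma_{n+1}-\gamma_{n-j})+C'\varepsilon_{n,j}.
\]
The $\gamma_k$ are bounded. So the partial sums over $n$ of the right side are at most $C(j+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T6}]
Call $I\in\mathcal J_{n,j}$ \emph{heavy} if $\nu(I)>2C_42^{n-j/2}$. By Lemma \ref{excess}, for each $j$ there are at most $C(j+1)2^{j/2}$ heavy intervals, counted over all $n$. Let $E$ be the set of positive integers within distance $|I|$ of some heavy $I$. The intervals with $j=0$ contribute finitely many integers. An interval with $j\ge1$ contributes at most $C2^{-j}$ to $\sum_{r\in E}1/r$. So this sum is finite.

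Let $r\ge r_0$ be an integer outside $E$, and let $s\in[1,r/2]$ be a power of $2$. At most three dyadic intervals of length $s$ meet $[r-s,r+s)$. Each belongs to some $\mathcal J_{n,j}$ with $2^n\le2r$, and none is heavy. Hence
\[
w(r+s)-w(r-s)\le C(rs)^{1/2}.
\]
By monotonicity and the bound $w(2r)\le Cr$, this extends to all $1\le s\le r$. If $s+c_0\le r$, then \eqref{vw} gives
\[
v(r+s)-v(r-s)\le Cr^{D-1}(rs)^{1/2}\le C(s/r)^{1/2}v(r).
\]
If $s+c_0>r$, then $s/r\ge c$ and the estimate follows from \eqref{vol}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
Let $r_1<r_2<\cdots$ be the integers larger than $r_0$ and outside $E$, and put $\mathbf A^\circ=\{A_{r_i}:i\ge0\}$. Adding the single radius $r_0$ changes only the constant in \eqref{ADv}. By Theorem \ref{T6} and Proposition \ref{trans}, all the required conclusions hold for $\mathbf A^\circ$. In particular, the function
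\[
f^*=\sup_iA_{r_i}|f|\le A_{r_0}|f|+V_3(\mathbf A^\circ|f|)
\]
obeys weak $(1,1)$ and strong $(p,p)$ bounds. It remains to control the gaps between the radii $r_i$.

Put $\sigma_i=v(r_{i+1})/v(r_i)-1$. We claim that $\sum_i\sigma_i^2<\infty$. For large $i$ we have $r_{i+1}\le2r_i$, and so $\sigma_i^2\le C(r_{i+1}-r_i)/r_i$. The large indices with $r_{i+1}\ge r_i+2$ therefore contribute at most $C\sum_{r\in E}1/r$. For the others, $\sigma_i^2\le Cr_i^{-1/2}\sigma_i$, while $\sum_{2^n\le r_i<2^{n+1}}\sigma_i\le C$ by \eqref{vol}. This proves the claim.

Let $u_i$ be the total variation of $r\mapsto A_rf$ on $[r_i,r_{i+1}]$, and let $d_i=\big|A_{r_{i+1}}|f|-A_{r_i}|f|\big|$. Varying the integral and the normalizing factor separately gives
\begin{equation}\label{gap}
u_i\le\frac1{v(r_i)}\int_{B_{r_{i+1}}\setminus B_{r_i}}|f(g^{-1}x)|\,dm(g)+\sigma_iA_{r_{i+1}}|f|\le d_i+2\sigma_if^*.
\end{equation}
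For $r_i\le r<r_{i+1}$, write $A_rf=A_{r_i}f+e_r$. Counting the jumps of $e$ as in \eqref{err}, we find
\begin{equation}\label{gap2}
\N_\lambda(\mathbf Af)\le\N_{\lambda/2}(\mathbf A^\circ f)+10\sum_i\frac{u_i}\lambda\one_{\{u_i>\lambda/4\}}.
\end{equation}
Now $u_i\le\max(2d_i,4\sigma_if^*)$. We sort the $d_i$ by size, with $\lambda_k=2^{k-3}\lambda$, and use the claim. This gives
\[
\lambda\sqrt{\N_\lambda(\mathbf Af)}\le\lambda\sqrt{\N_{\lambda/2}(\mathbf A^\circ f)}+Cf^*+C\sum_{k\ge0}2^{-k/2}\lambda_k\sqrt{\N_{\lambda_k}(\mathbf A^\circ|f|)}.
\]
The strong type bounds follow. So does the weak type bound, because $\sum_k2^{-k/2}g_k>\gamma$ implies $g_k>c2^{k/4}\gamma$ for some $k$. Likewise, for $q>2$,
\[
V_q(\mathbf Af)\le V_q(\mathbf A^\circ f)+C\Big(\sum_iu_i^q\Big)^{1/q}\le V_q(\mathbf A^\circ f)+CV_q(\mathbf A^\circ|f|)+Cf^*.
\]

Finally, let $\|f\|_\infty\le1$. The first inequality in \eqref{gap} gives $u_i\le2\sigma_i$, so the last term of \eqref{gap2} is at most $C\lambda^{-2}$. For $n\ge2C\lambda^{-2}$, the exponential estimate follows from the one for $\mathbf A^\circ$. For smaller $n$, it follows from the inclusion $\{\N_\lambda(\mathbf Af)>0\}\subset\{f^*>c\lambda\}$.
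\end{proof}

\section{Sharpness and counterexamples}\label{S7}

We shall use twice that a non-decreasing function $\varphi\ge0$ on $[0,\infty)$ is subadditive if $\varphi(t)/t$ is non-increasing.

\subsection{The conditions on the modulus}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\omega_n=\omega(e^{-n})$ and $L_n=\lceil1/\omega_n\rceil\le2e^n$. Divide each interval $[2n,2n+2]$, $n\ge0$, into $2L_n$ equal parts. Let $\psi$ be continuous, with $\psi(0)=0$ and with slopes $0,1,0,1,\dots$ on these parts. Put $\varphi(t)=t$ on $[0,1]$ and $\varphi(t)=e^{\psi(\log t)}$ for $t\ge1$. Then $\varphi$ is subadditive. Choose $\theta\in(0,1)$ that is not a difference of two values of $\varphi$ at integers, and define
\[
d(k,l)=\varphi(|k-l|)+\theta\,\one_{\{k-l\text{ odd}\}}.
\]
This is an invariant metric, and no sphere about $0$ contains both even and odd integers.

Let $T(r)=\max\{t:\varphi(t)\le r\}$. For $e^n\le r<e^{n+1}$, the construction gives
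\[
0\le\log T(r)-2\log r\le1/L_n\le e\,\omega(1/r).
\]
The ball $B(0,r)$ contains $T(r)+O(1)$ even integers and $T(r-\theta)+O(1)$ odd ones. For $r\ge1$, both numbers are $r^2(1+O(\omega(1/r)))$. Since $s/r+\omega(1/r)\le2\omega(s/r)$ for $1\le s\le r$, this implies \eqref{AD}. It also shows that the average $a_r$ of $f(k)=(-1)^k$ over $B(0,r)$ tends to $0$. Note that $A'_rf(k)=(-1)^ka_r$.

Let $n$ be large and $r=e^{n+i/L_n}$, where $0\le i<L_n$. Then $\varphi=r$ on an interval of length at least $r^2/L_n\ge e^n/2$. So the sphere of radius $r$ consists of at least $c\omega_nr^2$ integers, all even. Hence $a$ jumps by more than $c\omega_n$ at each of these $L_n$ radii. Consequently $V_q(a)^q\ge c^q\sum_{n\ge n_0}\omega_n^{q-1}$, which is infinite if \eqref{dini} fails.

Suppose that \eqref{log} fails. Then $(n+1)\omega_n$ is unbounded, so there are infinitely many $n$ with $(k+1)\omega_k\le(n+1)\omega_n$ for all $k\le n$. For such $n$ we have $W(1/\omega_n)\le2(n+1)\omega_n$, and $\omega_n\le\omega_k\le2\omega_n$ for $n/2\le k\le n$. If $n$ is also large, it follows that
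\[
\N_{c\omega_n}(a)\ge\sum_{n/2\le k\le n}L_k\ge\frac n{4\omega_n}\ge\frac{\Phi(1/\omega_n)}{16}\ge\Phi\Big(\frac1{4\omega_n}\Big).
\]
If $\omega(t)\log(e/t)$ is non-increasing, this holds for all large $n$. Since $\omega_{n+1}\ge\omega_n/e$, it then gives the lower bound for all small $\lambda$. In either case $\lambda^2\N_\lambda(a)$ is unbounded, because $W$ is.

Finally, on $[-M,M]$ the averages of $f\one_{[-2M,2M]}$ agree with those of $f$ for any given bounded set of radii, once $M$ is large. A weak type $(p,p)$ bound would therefore imply $\sup_\lambda\lambda^2\N_\lambda(a)<\infty$ in (i), or $V_q(a)<\infty$ in (ii).
\end{proof}

\subsection{Periodic metrics}

\begin{lemma}\label{per}
Let $\iota:G\to L$ be a continuous proper homomorphism, with cocompact image, into a compactly generated locally compact group with word length $|\cdot|$. Let $\rho$ be a left-invariant, locally bounded Borel metric on $G$. If $\rho(e,g)/|\iota(g)|\to1$ as $g\to\infty$, then $\rho$ is periodic.
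\end{lemma}

\begin{proof}
Properness is clear. Fix a large integer $k$. Pairs $x,y$ with $|\iota(x^{-1}y)|\le2k$ are joined by a single step of bounded length. For other pairs, cut a word geodesic from $\iota(x)$ to $\iota(y)$ into pieces with lengths in $[k,2k]$, and move the cut points a bounded distance into $\iota(G)$. This gives a chain in $G$ with steps at most $Ck$. Its total $\rho$-length is at most $(1+o(1))|\iota(x^{-1}y)|\le(1+o(1))\rho(x,y)$, where $o(1)\to0$ as $k\to\infty$, uniformly in $x,y$.
\end{proof}

\begin{prop}\label{question}
For every $G$ and every modulus $\omega$, there is a left-invariant periodic metric that fails \eqref{AD} for all $K$ and $r_0$. In particular, taking $\omega(t)=1/\log(e/t)$, there is one without power annular decay.
\end{prop}

\begin{proof}
Let the integers $t_k$ increase rapidly, with $\omega(1/t_k)\le4^{-k}$. Let $\varphi$ be continuous, equal to $t$ on $[0,t_1]$, constant on each interval $[t_k,(1+2^{-k})t_k]$, and proportional to $t$ between consecutive such intervals. Then $\varphi(t)/t$ decreases to $\kappa=\prod_k(1+2^{-k})^{-1}>0$. By Lemma \ref{per}, $\rho=\kappa^{-1}\varphi\circ d$ is a periodic metric.

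By \eqref{vol} for the word metric, the $\rho$-sphere of radius $\varphi(t_k)/\kappa\ge t_k$ occupies a proportion at least $c2^{-k}$ of the ball, provided $t_k$ is large enough. But \eqref{AD} with $s=r_0$ would bound this proportion by $C\omega(1/t_k)\le C4^{-k}$.
\end{proof}

In the last construction we shorten a word metric near distorted elements. Distortion also underlies the examples in \cite[Section 8]{Bre}, and shortcuts along the centre of the Heisenberg group were used for a different purpose in \cite{LLR}.

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
By Losert's theorems \cite[Proposition 1]{Los2} and \cite[Theorem 2]{Los3}, there is a continuous proper homomorphism with cocompact image
\[
\iota:G\to L=N\rtimes\mathsf K,
\]
where $N$ is a connected, simply connected nilpotent Lie group and $\mathsf K$ is compact. If $N$ were abelian, $\mathsf K$ would preserve a Euclidean structure on it, and $G$ would be of Euclidean type. So $N$ is not abelian. Let $|\cdot|$ be the word length on $L$ for a compact symmetric generating neighbourhood $V_L$ of $e$.

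Let $Z$ be the last non-trivial term of the lower central series of $N$. It is a closed vector group, central in $N$ and normal in $L$. Conjugation acts on $Z$ through $\mathsf K$, so it preserves a norm $\|\cdot\|$. The Lie algebra of $Z$ is spanned by central brackets $[X,X']$, and the commutator of $\exp tX$ and $\exp tX'$ is $\exp(t^2[X,X'])$. Hence
\begin{equation}\label{dist}
|z|\le C(1+\|z\|^{1/2}),\qquad z\in Z.
\end{equation}
The powers of a non-trivial element of $Z\cap V_L$ show that $|\cdot|$ takes every non-negative integer value on $Z$.

\smallskip\noindent\textbf{The action.} The group $G$ has a non-trivial finite dimensional irreducible unitary representation $\pi$. If $\iota(G)\not\subset N$, this follows from the Peter--Weyl theorem for $\mathsf K$. Otherwise, by cocompactness, some character of $N/[N,N]$ is non-trivial on $\iota(G)$.

Let $X$ be the closure of $\pi(G)$, with its Haar probability measure and the action $g\cdot x=x\pi(g)^{-1}$. Fix a unit vector $\xi$ and put
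\[
f(x)=\operatorname{Re}\langle x\xi,\xi\rangle,\qquad X_0=\{x:\|x-I\|\le1/4\},\qquad O=\pi^{-1}(X_0).
\]
Then $f(g^{-1}x)\ge1/2$ for $x\in X_0$ and $g\in O$. The set $O$ is symmetric. Since $X$ is compact, $G=OF$ for a finite set $F$.

\smallskip\noindent\textbf{The metric.} Let $(\kappa_i)$ be a non-increasing sequence with values in $\{1/k:k\ge1\}$, in which each $1/k$ occurs finitely often and at least $\Psi((k+1)^{D+1})$ times. We choose integers $r_1<r_2<\cdots$ inductively, with $t_i=\kappa_ir_i$ an integer, and elements $z_i\in Z$ with $|z_i|=r_i+2t_i$. Put $P_i=z_iV_L^{t_i}$, so that
\[
r_i+t_i\le|g|\le r_i+3t_i,\qquad g\in P_i.
\]
Assign cost $1$ to the elements of $V_L$ and cost $r_i$ to those of $P_i^{\pm1}$. Let $\ell(g)$ be the least total cost of a factorization of $g\in L$. Then $\ell$ is Borel, integer valued, symmetric and subadditive, and $\ell\le|\cdot|$.

Consider a factorization of $g$ of cost $n\ge1$ that uses no $P_k^{\pm1}$ with $k>i$. Write each factor from $P_k^{\pm1}$, $k<i$, as $zy$ with $z\in Z$, $\|z\|=\|z_k\|$ and $|y|\le t_k\le r_k$. Move all these $z$ to the left; this preserves their norms. By \eqref{dist}, their product has word length at most $\Lambda_i\sqrt n$, where $\Lambda_i$ depends only on $z_1,\dots,z_{i-1}$. Therefore
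\[
|g|\le(1+3\kappa_i)n+\Lambda_i\sqrt n,
\]
and the term $3\kappa_in$ may be omitted if $P_i^{\pm1}$ is not used.

Choose $r_i$ so large that $t_i>\max(i,\Lambda_i\sqrt{r_i})$. Then $\ell(g)<r_i$ implies $|g|<r_i+t_i$, and so
\begin{equation}\label{plateau}
\ell=r_i\quad\text{on }P_i.
\end{equation}
Also, $r_i\le\ell(g)<r_{i+1}$ implies $|g|\le(1+4\kappa_i)\ell(g)$. Thus $\ell(g)/|g|\to1$ as $g\to\infty$.

Let $\epsilon:G\to\R$ equal $0$ at $e$, $1$ on $O\setminus\{e\}$ and $3/2$ elsewhere. It is symmetric and subadditive. By Lemma \ref{per},
\[
\rho(x,y)=\ell(\iota(x^{-1}y))+\epsilon(x^{-1}y)
\]
is a left-invariant periodic metric.

\smallskip\noindent\textbf{The jumps.} Let $S_i=B_{r_i+1}\setminus B_{r_i+1/2}$. Since $\ell$ is integer valued, \eqref{plateau} gives
\[
\iota^{-1}(P_i)\cap O\subset S_i\subset O.
\]
Choose $g_i\in G$ with $|z_i^{-1}\iota(g_i)|\le C$. For large $i$ we have $\iota(g_iV^{n_i})\subset P_i$ with $n_i\ge ct_i$. If $F\subset V^{n_0}$, then $g_iV^{n_i-n_0}\subset(g_iV^{n_i}\cap O)F$. Unimodularity and \eqref{vol} now give
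\[
m(S_i)\ge ct_i^D\ge c\kappa_i^D\,v(r_i+1).
\]

Let $\pi_r$ be the average of $\pi$ over $B_r$. By \eqref{vol}, $m(B_rg\triangle B_r)=o(v(r))$ for each $g$, and so $\pi_r(\pi(g)-I)\to0$. The ranges of the operators $\pi(g)-I$ span the representation space. Hence $\pi_r\to0$, and $A_rf\to0$ uniformly on $X$. For large $i$ and $x\in X_0$, we conclude that
\[
A_{r_i+1}f(x)-A_{r_i+1/2}f(x)\ge\frac{m(S_i)}{v(r_i+1)}\Big(\frac12-A_{r_i+1/2}f(x)\Big)\ge c\kappa_i^D.
\]
Given a small $\lambda$, choose $k$ with $k^{D+1}\le1/\lambda<(k+1)^{D+1}$. Each $i$ with $\kappa_i=1/k$ gives a jump of size at least $ck^{-D}>\lambda$, and there are at least $\Psi(1/\lambda)$ such $i$. This proves (ii). Taking $\Psi(u)=u^3$ shows that the jump inequality fails, which completes the proof of Theorem \ref{T4}.
\end{proof}

\end{document}
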